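\documentclass[pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\V}{\mathcal{V}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{Stability of nodal lines in three-dimensional multiband Hubbard models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that generic nodal-line semimetals with chiral symmetry survive weak short-range interactions in three dimensions, down to zero temperature and with no approximation of the selfenergy. The exact selfenergy is twice differentiable, the Green's function is singular precisely on a deformed nodal line with Berry phase $\pi$, and all charge, spin and pairing susceptibilities stay bounded. The allowed interaction strength is uniform across the transitions at which nodal lines appear or reconnect. We apply the result to the half-filled, time-reversal-invariant Hofstadter-Hubbard model, whose interacting nodal line was previously seen in dynamical mean-field theory. We identify the nonsymmorphic symmetry that protects this line and obtain the noninteracting nodal set and $\mathbb{Z}_2$ indices in closed form. In an explicit parameter window, the exact topological Hamiltonian then exhibits the weak topological, strong topological and nodal-line phases at weak coupling.
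\end{abstract}
\maketitle

\section{Introduction}

Between two topologically distinct insulators in three dimensions (3d), the band gap can stay closed over a finite range of parameters. One such intermediate phase is the nodal-line semimetal (NLSM), in which two bands touch along curves in the Brillouin zone (BZ) \cite{Burkov,Abdulla}. Irsigler, Zheng, Grusdt and Hofstetter \cite{Irsigler} found an NLSM between the weak and the strong topological insulator (WTI, STI) of the 3d time-reversal-invariant (TRI) Hofstadter model \cite{Goldman,Scheurer}. They followed these phases to finite Hubbard interaction by inserting the local selfenergy of dynamical mean-field theory (DMFT) into the topological Hamiltonian \cite{Wang}.

This leaves open whether the nodal line exists in the Hubbard model itself. Power counting suggests that weak interactions are irrelevant at a line node \cite{Sur,Roy}, and symmetry arguments protect band touchings as long as the diagrammatic series converges \cite{Carlstrom,LineMC}. Irrelevance alone is not enough: in a recently studied cubic Hubbard model, the second-order selfenergy reduces a nodal line to isolated points \cite{Medeiros}. Rigorous zero-temperature constructions exist for gapped systems \cite{DRS}, for point nodes \cite{GM,Mastropietro,GMP,Kashima}, and for asymmetric Fermi curves in two dimensions that are held fixed by a counterterm \cite{FKT}. We know of none for a nodal line, which is both extended and deformed by the interaction.

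Here, we give such a construction. For multiband Hubbard models with chiral symmetry and a generic nodal set, and for $|U|\le U_0$ with $U_0$ independent of temperature and volume, we prove
\begin{equation}
G(\omega,\bm k)^{-1}=-i\omega\,[1+O(U^2)]+H_T(\bm k)+O(U^2\omega^2).
\end{equation}
The exact topological Hamiltonian $H_T$ is chiral and agrees with the first-order Hartree-Fock Hamiltonian up to $O(U^2)$, together with two derivatives. No counterterm is used. The control of two derivatives is what allows us to cross the phase boundaries with a fixed $U_0$. The precise statements are Theorems~\ref{main} and \ref{phases}.

The paper is organized as follows. Section~\ref{mod} defines the models and Sec.~\ref{non} solves the noninteracting Hofstadter problem. Sections~\ref{vol}, \ref{bath} and \ref{multi} develop the three tools of the proof: a volume estimate, an auxiliary bath, and multiscale bounds. The interacting phases are derived in Sec.~\ref{int}, and Sec.~\ref{con} concludes.

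\section{Model}\label{mod}

The 3d TRI Hofstadter-Hubbard model at flux $1/6$ is
\begin{equation}
\hat H=\sum_{\bm r}\Big[-\sum_{\mu}t_\mu\big(\hat{\bm c}^\dag_{\bm r+\bm\mu}e^{2\pi i\vartheta_\mu}\hat{\bm c}_{\bm r}+\text{h.c.}\big)+(-1)^x\lambda\,\hat{\bm c}^\dag_{\bm r}\hat{\bm c}_{\bm r}+U(\hat n_{\bm r\uparrow}-\tfrac12)(\hat n_{\bm r\downarrow}-\tfrac12)\Big],
\label{ham}
\end{equation}
with $\bm r=(x,y,z)$, $\bm\vartheta=(\gamma\sigma^x,x\sigma^z/6,x\sigma^y/6)$, $t_x=t_y=1$ and $t_z=t$. On plane waves in $y$ and $z$, the one-particle Hamiltonian acts as
\begin{align}
(H_0\psi)(x)&=-T\psi(x-1)-T^\dag\psi(x+1)+O(x)\psi(x),\qquad T=e^{i\phi\sigma^x},\quad \phi=2\pi\gamma,\\
O(x)&=(-1)^x\lambda-2u\cos\tfrac{\pi x}{3}-2\sin\tfrac{\pi x}{3}\,(\sigma^z\sin k_y+t\sigma^y\sin k_z),\qquad u=\cos k_y+t\cos k_z .\nonumber
\end{align}
Since $O(x+3)=-O(x)$, the operator
\begin{equation}
(S\psi)(x)=(-1)^x\psi(x+3)
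\label{S}
\end{equation}
anticommutes with $H_0$. The antiunitary map $\hat c(f)\mapsto\hat c^\dag(Sf)$ leaves Eq.~\eqref{ham} invariant for every $U$ and enforces half filling. Chiral operators of this type are known in other Hofstadter models \cite{Wen,Liu}.

More generally, a \emph{chiral Hubbard model} is a Hamiltonian $\hat H_0+U\hat V$ on $\mathbb Z^3$ with finitely many states per site and the following properties.
\begin{itemize}
\item Both terms are Hermitian, number conserving, of finite range, and periodic under a rectangular lattice $\Gamma$. The interaction is at most quartic.
\item $H_0$ anticommutes with an operator $S$, which is a translation by some $\bm r_0$ followed by a periodic on-site unitary. Its square is a multiple of the translation by $2\bm r_0\in\Gamma$; the case $\bm r_0=0$ is allowed.
\item $\hat V$ is invariant under $\hat c(f)\mapsto\hat c^\dag(Sf)$.
\end{itemize}
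We may also prescribe a group of periodic on-site unitary symmetries commuting with $S$, such as spin rotations. For Eq.~\eqref{ham} this group is trivial. Let $\C$ be the space of periodic Hermitian one-particle operators that anticommute with $S$ and commute with this group.

We write Bloch states as $e^{i\bm k\cdot\bm r}$ times a periodic function. Then $S(\bm k)$ is a phase times a constant matrix with two opposite eigenvalues, which we take to have equal multiplicity. In its eigenbasis every $B\in\C$ reads
\begin{equation}
B(\bm k)=\begin{pmatrix}0&M^\dag(\bm k)\\ M(\bm k)&0\end{pmatrix},\qquad F(\bm k)=\det M(\bm k).
\end{equation}
For spin-rotation-invariant models, $F$ is computed for one spin component. We regard $F$ as a map to $\mathbb R^2$ and call a zero \emph{regular} if $dF$ has rank two there. We call it a \emph{fold} if $dF$ has rank one and the component of $F$ with vanishing differential has a nondegenerate Hessian on $\ker dF$. Regular zeros form nodal lines. At a fold, a nodal loop is born or two lines reconnect. Both notions are unchanged when $(\operatorname{Re}F,\operatorname{Im}F)$ is multiplied by a smooth invertible matrix.

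We work on the torus $\mathbb Z^3/L\Gamma$ at inverse temperature $\beta$, with $L\ge\beta\ge\beta_0$. Here $\beta_0\ge4$ is a fixed multiple of the range of $\hat H$. The Green's function $G$ is the Fourier transform of $\langle\mathrm T\,\hat c(\tau)\hat c^\dag\rangle$, and the selfenergy is defined by
\begin{equation}
G(\omega,\bm k)^{-1}=-i\omega+H_0(\bm k)+\Sigma(\omega,\bm k).
\end{equation}
Hermiticity and the many-body chiral symmetry give $G(\tau)^\dag=G(\tau)$ and $SG(\tau)S^{-1}=-G(-\tau)$. Hence
\begin{equation}
\Sigma(\omega)^\dag=\Sigma(-\omega),\qquad S\,\Sigma(\omega)S^{-1}=-\Sigma(-\omega).
\label{sym}
\end{equation}

\section{Noninteracting phases}\label{non}

We first compute $F$ for Eq.~\eqref{ham}. Define
\begin{gather}
v=3(\sin^2k_y+t^2\sin^2k_z),\qquad p=\lambda-2u,\qquad s=\lambda+u,\qquad \kappa=3k_x,\qquad \xi=4\cos^2\phi,\nonumber\\
d=p(1+s^2)+2s=ps^2+3\lambda .
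\end{gather}
A spin rotation about $\sigma^x$ commutes with $T$ and gives $O(0)=p$ and $O(\pm1)=-s\mp\sqrt v\,\sigma^z$. An eigenvector of $S$ with eigenvalue $z=ie^{i\kappa}$ satisfies $\psi(2)=-z\psi(-1)$ and $\psi(-2)=z^{-1}\psi(1)$. In the coordinates $\psi(1),\psi(-1),\psi(0)$ we therefore have
\begin{equation}
F=\det\begin{pmatrix}O(1)&zT^\dag&-T\\-z^{-1}T&O(-1)&-T^\dag\\-T^\dag&-T&p\end{pmatrix}.
\end{equation}
Conjugating with $\operatorname{diag}(T,T^\dag,1)$ and eliminating the last block gives $p^2F=\det N$, where
\begin{equation*}
N=\begin{pmatrix}-(ps+1)-p\sqrt v\,\sigma^zT^2&pzT^{-3}-1\\-pz^{-1}T^3-1&-(ps+1)+p\sqrt v\,\sigma^zT^{-2}\end{pmatrix}.
\end{equation*}
For $2\times2$ blocks,
\begin{equation*}
\det N=\det N_{11}\det N_{22}+\det(N_{12}N_{21})-\tr(\adj N_{11}\,N_{12}\adj N_{22}\,N_{21}).
\end{equation*}
Both diagonal blocks have determinant $(ps+1)^2-p^2v$. The eigenvalues of $N_{12}N_{21}$ are $1-p^2-2ip\cos(\kappa\mp3\phi)$. Since $\sigma^zT\sigma^z=T^{-1}$, the trace equals
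\begin{equation*}
(ps+1)^2\tr(N_{12}N_{21})+2p^2v\,(p^2\cos2\phi-\cos4\phi+2ip\cos\kappa\cos\phi).
\end{equation*}
Using $(ps+1)^2+p^2-1=pd$, we obtain for all parameters
\begin{align}
F&=X-4\cos^2\kappa-4i\cos\phi\cos\kappa\;Y,\label{F}\\
X&=(d-pv)^2+(4-\xi)\big[(p^2-\xi)v+(1-\xi)^2\big],\qquad Y=(3-\xi)d+pv.\nonumber
\end{align}

We now restrict to the window
\begin{equation}
0.22\le\gamma<\tfrac14,\qquad 0<t\le\tfrac23,\qquad\lambda\ge\tfrac12 ,
\label{window}
\end{equation}
which includes the values $\gamma=0.22$, $\lambda=0.75$ used for the NLSM in Ref.~\cite{Irsigler}. In this window $0<\xi<0.143$ and $v\le13/3$. Put
\begin{equation}
\xi_*=\frac{\xi(3-\xi)^2}{4-\xi}<0.33,\qquad \Phi=4\sin^2\kappa+(4-\xi)\Big(1+\frac{\xi v}{\xi_*}\Big)(p^2v-\xi_*),
\end{equation}
and write $d(u)=\lambda^3+3\lambda(1-u^2)-2u^3$ at fixed $\lambda$.

\begin{proposition}\label{free}
In the window \eqref{window}:
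\begin{enumerate}
\item[(i)] The nodal set is $\{Y=\Phi=0\}$. The model is gapless if and only if $Y=0$ and $p^2v\le\xi_*$ hold for some $(k_y,k_z)$.
\item[(ii)] Every zero of $F$ is regular or a fold.
\item[(iii)] In the gapped case the $\mathbb Z_2$ indices are $(0;0,0,0)$, $(1;0,0,0)$ or $(0;0,0,1)$ when none, one or both of the numbers $d(1\pm t)$ are negative.
\item[(iv)] Regular zeros exist on and near the surface $d(1-t)=0$. They also exist near the surface $d(1+t)=0$, on the side $d(1+t)<0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) We have $X\ge(4-\xi)[(1-\xi)^2-\xi v]>0$, so $\cos\kappa\ne0$ at every zero. Substituting $d=(Y-pv)/(3-\xi)$ shows that $X-4\cos^2\kappa-\Phi$ is a polynomial multiple of $Y$. Near its zeros, $F$ is thus an invertible matrix times $(\Phi,Y)$. The equation $X=4\cos^2\kappa$ is solvable on $Y=0$ exactly when $p^2v\le\xi_*$.

(ii) Let $\bar v=v/(3-\xi)$. On $Y=0$ we have $p<0$, and $p+2s=3\lambda$ gives
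\begin{equation}
3\lambda=|p|(s^2+\bar v),\qquad |p|=\frac{2s}{1+s^2+\bar v},\qquad s>\tfrac34 .
\label{arc}
\end{equation}
As a function of $u$ and $v$, $Y$ has derivatives $Y_v=-|p|$ and $Y_u=-|p|\ell$, where
\begin{equation*}
\ell=\frac{2(3-\xi)(s^2+|p|s+\bar v)}{|p|}\ge(3-\xi)(s^3+3s)>6 .
\end{equation*}
Consequently
\begin{equation}
\partial_{k_y}Y=|p|\sin k_y\,(\ell-6\cos k_y),\qquad\partial_{k_z}Y=|p|\,t\sin k_z\,(\ell-6t\cos k_z),
\label{grad}
\end{equation}
and both brackets are positive. So $\nabla Y$ vanishes only if $v=0$, and there the Hessian of $Y$ is diagonal and nondegenerate. At such a zero $\sin^2\kappa=\xi(3-\xi)^2/4\in(0,1)$, so $d\Phi$ is a nonzero multiple of $d\kappa$ and the zero is a fold. If $\nabla Y\neq0$ and $\sin\kappa\ne0$, the zero is regular.

It remains to treat $\nabla Y\ne0$ and $\sin\kappa=0$, where $p^2v=\xi_*$. It suffices to show that $p^2v$, restricted to the curve $Y=0$, has either no critical point or a nondegenerate one there. Along this curve $p^2v$ is a function of $u$, with derivative
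\begin{equation*}
2(3-\xi)|p|(\bar v-s^2-|p|s).
\end{equation*}
This is negative, because $\bar v\ge s^2$ and Eq.~\eqref{arc} would give $p^2v\ge9\lambda^2(3-\xi)^2/(4v)>1$. We may therefore study $u$ instead. Its derivative along the tangent $(\partial_{k_z}Y,-\partial_{k_y}Y)$ is
\begin{equation}
-6|p|\,t\sin k_y\sin k_z\,(\cos k_y-t\cos k_z).
\label{tangent}
\end{equation}

The last factor does not vanish. If it did, then $v\ge3(1-t^2)\ge5/3$ and $s<3u\le6t\le4$, while Eq.~\eqref{arc} gives
\begin{equation*}
p^2v\ge\frac{4s^2v}{(1+s^2+v/2.85)^2}.
\end{equation*}
The right side is unimodal in each variable, so on $[\frac34,4]\times[\frac53,\frac{13}3]$ it is smallest at a corner. The smallest corner value is at $(4,\frac53)$ and exceeds $0.34>\xi_*$, a contradiction. Hence Eq.~\eqref{tangent} vanishes only where exactly one sine does. By Eq.~\eqref{grad} the tangent is then parallel to the corresponding axis, so this zero of Eq.~\eqref{tangent} is simple.

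(iii) Lower $\xi$ to $\xi'\in[0,\xi]$ and multiply the spin-dependent part of $O(x)$ by $[(3-\xi')/(3-\xi)]^{1/2}$. This preserves time reversal, $\bar v$ and $Y/(3-\xi)$. It keeps $X>0$ and lowers the threshold $\xi(3-\xi)/(4-\xi)$ for $p^2\bar v$. At $\xi'=0$ a zero would require $d=pv=0$. The gap therefore stays open up to $\gamma=1/4$.

At that value, $\psi(\bm r)\mapsto(-1)^x\psi(-\bm r)$ is an inversion symmetry. By the criterion of Fu and Kane \cite{FuKane}, $(-1)^{\nu_0}$ is the product of the parities of the occupied Kramers pairs at all eight TRI momenta. Likewise $(-1)^{\nu_i}$ is the product over the four at the zone boundary in direction $i$.

At these momenta $\sigma^x$ is conserved, and time reversal exchanges its two sectors. For $\sigma^x=1$, the substitution $\psi(x)=i^xf(x)$ makes the hopping real and turns inversion into $f(x)\mapsto f(-x)$. The parity product is then the sign of $\det H_0$ on odd $f$. For $k_x=\pi/6$ and $k_x=0$, $f$ is periodic and antiperiodic, respectively, and the determinants are
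\begin{equation*}
\det\begin{pmatrix}-s&-1\\-1&s\end{pmatrix}=-1-s^2,\qquad\det\begin{pmatrix}-s&-1&0\\-1&s&-1\\0&-2&-p\end{pmatrix}=d .
\end{equation*}
The claim follows, since $d(-1\pm t)>0$ and $d(u)$ decreases for $u>0$.

(iv) By Eq.~\eqref{grad}, $Y$ has a saddle at $(k_y,k_z)=(0,\pi)$ when $d(1-t)=0$, and a minimum at $(0,0)$ when $d(1+t)=0$. In the stated ranges $Y$ therefore has nearby zeros with $0<p^2v<\xi_*$. These give regular zeros of $F$.
\end{proof}

As a check, $d(1)=0$ gives the known two-dimensional transition at $\lambda=2^{1/3}$. Linearizing $d(1\pm t)=0$ about it gives the slopes $\pm(2^{1/3}+2^{2/3})$ found in Ref.~\cite{Scheurer} at $\gamma=1/4$.

\section{Nodal volume}\label{vol}

For $B\in\C$ let $e_B(\bm k)$ be the smallest absolute value of an eigenvalue of $B(\bm k)$. The only spectral input of our construction is the following condition.

\medskip\noindent
\textbf{(A)} There are $a\in(9/5,2)$ and $r,C_A>0$ such that, for all $\varepsilon>0$ and all $B\in\C$ with $\|B-H_0\|_{C^2}\le r$,
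\begin{equation*}
\operatorname{vol}\{\bm k\in\text{BZ}:e_B(\bm k)\le\varepsilon\}\le C_A\varepsilon^a .
\end{equation*}

\begin{lemma}\label{volume}
If every zero of $F$ is regular or a fold, then (A) holds for every $a\in(9/5,2)$. The constants can be chosen uniformly on compact families of such models.
\end{lemma}

\begin{proof}
Let $\tilde F$ be the determinant belonging to $B$. It is $C^2$-close to $F$ and satisfies $|\tilde F|\le Ce_B$. By compactness, it suffices to prove $\operatorname{vol}\{|\tilde F|\le\varepsilon\}\le C\varepsilon^2\log(2+1/\varepsilon)$ in a fixed small neighborhood of each zero of $F$. Near a regular zero, the two components of $\tilde F$ can be used as coordinates, which gives $C\varepsilon^2$.

Near a fold, choose linear coordinates $(y_0,y_1,y_2)$ and components $F_1,F_2$ such that $dF_1=dy_0$ and $dF_2=0$ at the zero. Arrange that the Hessian of $F_2$ in $(y_1,y_2)$ is $\operatorname{diag}(\pm1,\pm1)$. The level sets of $\tilde F_1$ are graphs over a small square, with small slope and bounded curvature. Because $d\tilde F_2$ is small, the restriction $f$ of $\tilde F_2$ to such a graph has a Hessian within $1/10$ of $\operatorname{diag}(\pm1,\pm1)$. Thus $\{|\nabla f|\le2\rho\}$ has diameter at most $8\rho$.

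Where $\rho\le|\nabla f|\le2\rho$, one partial derivative has modulus at least $\rho/\sqrt2$. This derivative is monotone along its own coordinate lines. On each such line the relevant part of $\{|f|\le\varepsilon\}$ has length at most $C\varepsilon/\rho$, so its total area is at most $C\varepsilon$. The region $|\nabla f|\le\sqrt\varepsilon$ also has area at most $C\varepsilon$. Summing over dyadic $\rho\ge\sqrt\varepsilon$ and integrating over $|\tilde F_1|\le\varepsilon$ proves the bound.

Uniformity follows because (A) is, by its form, an open condition on $H_0$.
\end{proof}

For $0<\Lambda\le1$ and $q=(\omega^2+e_B^2+\Lambda^2)^{1/2}$, integrating first over $\omega$ and then using (A) gives
\begin{equation}
\int q^{-2}\le C,\qquad\int q^{-3}\le C\Lambda^{a-2},\qquad\int q^{-6}\le C\Lambda^{a-5},
\label{qint}
\end{equation}
where $\int$ runs over $\mathbb R\times\text{BZ}$. If $\Lambda\ge1/(4\beta)$, the same bounds hold for the normalized sums over Matsubara frequencies and torus momenta. Indeed, $q$ is Lipschitz and at least $\Lambda$, so it changes by a bounded factor on each grid cell. We will use the exponents
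\begin{equation}
b=\frac{5-a}2>\frac32,\qquad\zeta=a-b>0,\qquad\theta=a+\zeta-2=\frac{5a-9}2\in(0,\tfrac12).
\end{equation}

\section{Auxiliary bath}\label{bath}

We regularize the nodal line by hybridizing the system with a noninteracting copy of the lattice. We then switch the hybridization off in steps, while the band structure of the bath follows the moving line. Running dispersions are used in Refs.~\cite{BGM,Salmhofer}, and hybridization serves as a flow parameter in Refs.~\cite{Jakobs,Kinza}. The advantage of our combination is that every intermediate model is a Hamiltonian with the exact chiral symmetry.

Let $\Lambda_j=4^{-j}$ and fix $J$ by $1/4<\beta\Lambda_J\le1$. For $0\le j<J$, model $j$ is
\begin{equation}
\hat H_j=\hat H+\Lambda_j(\hat c^\dag\hat f+\hat f^\dag\hat c)-\hat f^\dag B_j\hat f,\qquad B_j\in\C,
\end{equation}
and model $J$ is $\hat H$ itself. The Green's function of the $c$ fermions in model $j$ has the form
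\begin{equation}
G_j=(D_j+R_j)^{-1},\qquad D_j=-i\omega+H_0+\Sigma_j,\qquad R_j=\rho_jA_j^{-1},\qquad A_j=i\omega+B_j .
\end{equation}
Here $\rho_j=\Lambda_j^2$ for $j<J$. We set $\rho_J=\Lambda_J^2\cos^2(\beta\omega/2)$, which vanishes at all Matsubara frequencies. If $\hat f$ transforms with $-S$, then $\hat H_j$ is chiral, so $\Sigma_j$ obeys Eq.~\eqref{sym}.

We lift kernels from the space-time torus to $\mathbb R\times\mathbb Z^3$ by keeping the shortest displacement in each coordinate, splitting ties evenly. This preserves the symmetries and the weighted norms defined below. It also defines $\Sigma_j(\omega,\bm k)$ for all real arguments. We choose
\begin{equation}
B_0=H_0,\qquad B_{j+1}=H_0+\Sigma_j(0,\cdot),
\end{equation}
which lies in $\C$ by Eq.~\eqref{sym}.

A covariance $g$ has \emph{determinant bound} $\delta$ if
\begin{equation*}
\big|\det[\langle\bm p_i,\bm q_l\rangle\, g(\mathsf x_i,\mathsf y_l)]_{i,l\le n}\big|\le\delta^{2n}
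\end{equation*}
for all $n$, all points and all vectors of norm at most one. We use three known facts \cite{Pedra,DRS}. The time-ordered covariance of any quadratic, number-conserving lattice Hamiltonian has $\delta=2$ (Ref.~\cite{DRS}, Appendix A). By Gram's inequality, $\delta^2$ may be taken as the normalized sum of $\|g(\omega,\bm k)\|$ over frequencies and momenta. Determinant bounds add when covariances are added.

Let $Z_j(\eta)$ be the normalized generating function of the $c$ correlations, for Grassmann sources with finitely many Fourier modes. We will write it as
\begin{equation}
Z_j(\eta)=\exp\big[\bar\eta G_j\eta-\V_j(\bar\eta G_j,G_j\eta)\big],
\label{rep}
\end{equation}
where $\V_j$ contains only terms of degree at least four. Define
\begin{equation}
G_j'=(D_j+R_{j+1})^{-1},\qquad g_j=G_j'-G_j,\qquad W(\varphi)=-\log\int d\mu_{g_j}(\psi)\,e^{-\V_j(\varphi+\psi)} ,
\end{equation}
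where $d\mu_g$ is the Grassmann Gaussian measure with covariance $g$. We drop the constant in $W$ and write $W=\bar\varphi w\varphi+W^{(\ge4)}$. Provided that the series involved converge, which is shown in Sec.~\ref{multi}, the following recursion is exact.

\begin{lemma}\label{recursion}
If Eq.~\eqref{rep} holds for $j$, then it holds for $j+1$ with
\begin{gather}
G_{j+1}=G_j'-G_j'wG_j',\qquad\Sigma_{j+1}=\Sigma_j+(1-wG_j')^{-1}w,\nonumber\\
\V_{j+1}(\bar\varphi,\varphi)=W^{(\ge4)}\big(\bar\varphi(1-wG'_j)^{-1},(1-G_j'w)^{-1}\varphi\big).
\label{rec}
\end{gather}
\end{lemma}

\begin{proof}
First replace $R_j$ by $R_{j+1}$ only on the finitely many modes with $|\omega|\le\Omega$, including those of $\eta$. This multiplies the Grassmann integrand by $e^{\bar\psi(R_j-R_{j+1})\psi}$. It therefore acts on $Z_j$ as a constant-coefficient differential operator in $\eta$.

Expand $e^{-\V_j(\bar\varphi,\varphi)}$ in exponentials $e^{\bar\chi\varphi+\bar\varphi\chi}$. Each of them contributes
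\begin{equation*}
\exp[(\bar\eta+\bar\chi)G_j(\eta+\chi)-\bar\chi G_j\chi]
\end{equation*}
to $Z_j$. Up to a common constant, the operator replaces the first $G_j$ by $G_j'$. The result is $\exp[\bar\eta G_j'\eta+\bar\chi G_j'\eta+\bar\eta G'_j\chi+\bar\chi g_j\chi]$. By linearity, the new generating function is proportional to
\begin{equation}
e^{\bar\eta G_j'\eta}\int d\mu_{g_j}(\psi)\,e^{-\V_j(\bar\eta G'_j+\bar\psi,\,G_j'\eta+\psi)},
\label{step}
\end{equation}
with $g_j$ cut off at $\Omega$.

Now let $\Omega\to\infty$ at fixed $\beta$ and $L$. Both $g_j$ and the change of the free covariance are $O(|\omega|^{-3})$. They thus converge uniformly and have determinant bounds independent of $\Omega$. By dominated convergence, the Dyson series of the modified model tends to that of model $j+1$, and the series of Eq.~\eqref{step} tends to the one without cutoff. Separating the quadratic part of $W$ gives Eq.~\eqref{rec}.
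\end{proof}

The Dyson series of model $0$ has the form \eqref{step} with $\V_{-1}=UV$, the normal-ordered interaction, and
\begin{equation}
G'_{-1}=g_{-1}=(i\omega+H_0)(\omega^2+H_0^2+1)^{-1}.
\label{first}
\end{equation}
So Eq.~\eqref{rec} also holds for $j=-1$, with $\Sigma_{-1}=0$.

\section{Multiscale bounds}\label{multi}

For an antisymmetric kernel with $m$ legs, which may be a measure in the time differences, let
\begin{equation}
\|\V^{(m)}\|_\mu=\sup_{\mathsf x_1}\int e^{\mu\operatorname{diam}(\mathsf x_1,\dots,\mathsf x_m)}|\V^{(m)}|\,d\mathsf x_2\cdots d\mathsf x_m,\qquad\|\V\|_{h,\mu}=\sum_{m\ge2}h^m\|\V^{(m)}\|_\mu .
\end{equation}
The diameter refers to the maximum norm in space-time, and integrals include sums over discrete labels. For one-particle kernels we take the larger of the row and column integrals, which is a submultiplicative norm.

We use the fermionic tree formula \cite{Lesniewski,SW}. It writes the truncated expectation of $n$ monomials as a sum over sets of $n-1$ contractions that join them into a tree. Each term is the product of these propagators and an average of determinants, of the type bounded above, in the remaining fields. For the term $W^{[n]}$ of order $n$ in $\V$ it gives
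\begin{equation}
\|W^{[1]}\|_{h,\mu}\le\|\V\|_{h+\delta,\mu},\qquad\|W^{[n]}\|_{h,\mu}\le\Big(\frac{2\|g\|_\mu}{\delta^2}\Big)^{n-1}\|\V\|_{h+3\delta,\mu}^n .
\label{tree}
\end{equation}
To check the weighted form, note that the diameter is subadditive along a tree. For $n\ge2$ there are $(n-2)!/\prod_i(n_i-1)!$ trees with degrees $n_i$, and $\sum_in_i=2n-2$. A vertex with $m$ legs then contributes
\begin{equation*}
\sum_{l\ge1}\frac{\delta^l}{(l-1)!}\frac{m!}{(m-l)!}(h+\delta)^{m-l}=m\delta(h+2\delta)^{m-1}\le(h+3\delta)^m .
\end{equation*}

Put $\mu_j=\mu_0\Lambda_j$, $\delta_j=K\Lambda_j^{a/2}$ and $h_j=200\,\delta_j$. The constants are fixed in the order $\mu_0,K,K_1,\dots,K_4,U_0$, and none depends on $j$, $\beta$ or $L$.

\begin{proposition}\label{flow}
Assume (A). For real $|U|\le U_0$ and $0\le j\le J$, Eq.~\eqref{rep} holds and
\begin{align}
&\|G_j\|_{\mu_j}\le K_1\Lambda_j^{-b},\label{I1}\\
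&\|\V_j^{(\ge6)}\|_{h_j,\mu_j}\le K_2U^2\Lambda_j^{2a+\zeta},\label{I2}\\
&\V_j^{(4)}=UV^{(4)}+\sum_{i=0}^j\mathcal U_i,\qquad\|\mathcal U_i\|_{\mu_i}\le K_3U^2\Lambda_i^\zeta,\label{I3}\\
&\Sigma_j-\Sigma_{j-1}=U\Pi_j+\sum_{i=0}^j\Sigma_{j,i},\qquad\|\Pi_j\|_{\mu_0}\le K_4\Lambda_j^a,\qquad\|\Sigma_{j,i}\|_{\mu_i}\le K_4U^2\Lambda_j^a\Lambda_i^\zeta.\label{I4}
\end{align}
Here $\Pi_j$ is instantaneous and has the range of $V$. It is the contraction of two legs of $V^{(4)}$ with $g_{j-1}$, plus $V^{(2)}$ if $j=0$.
\end{proposition}

\begin{proof}
We assume the bounds up to some $j$ with $0\le j<J$ and prove them for $j+1$. The initial step is treated at the end.

\emph{Step 1: regularity of the selfenergy.} Summing Eq.~\eqref{I4} at fixed $i$ gives
\begin{equation}
\Sigma_j=U\sum_{l\le j}\Pi_l+\sum_{i\le j}f_i,\qquad f_i=\sum_{l=i}^j\Sigma_{l,i},\qquad\|f_i\|_{\mu_i}\le CK_4U^2\Lambda_i^{2+\theta}.
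\label{dec}
\end{equation}
The Fourier transform of $f_i$ is analytic when one of $\omega,k_x,k_y,k_z$ is shifted by an imaginary amount of at most $\mu_i/2$. Its $n$th derivatives there are $O(U^2\Lambda_i^{2+\theta-n})$. Since $\theta>0$, the derivatives of $\Sigma_j$ up to second order are $O(U)$ for shifts up to $\mu_j/2$. For small $U_0$, condition (A) therefore applies to $B_{j+1}$. Equation~\eqref{I4} also gives $B_{j+1}-B_j=O(U\Lambda_j^a)$.

\emph{Step 2: the propagator.} We claim that
\begin{equation}
\|g_j\|_{\mu_{j+1}}\le K\Lambda_j^{-b},\qquad g_j\text{ has determinant bound }\delta_j.
\label{gbound}
\end{equation}
We use the identities
\begin{align*}
G_j'&=(A_{j+1}D_j+\rho_{j+1})^{-1}A_{j+1},\\
g_j&=(A_{j+1}D_j+\rho_{j+1})^{-1}(\rho_jA_{j+1}-\rho_{j+1}A_j)(D_jA_j+\rho_j)^{-1}.
\end{align*}
Fix a real point $(\omega,\bm k)$ and put $\Lambda=\Lambda_{j+1}$, $B=B_{j+1}(\bm k)$, $A=i\omega+B$ and $Q=(\omega^2+B^2+\Lambda^2)^{1/2}$. Then $\|Q^{-1}\|=1/q$.

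Shift one variable by an imaginary amount of at most $2\mu_{j+1}=\mu_j/2$. By Step 1, $A_j-A$, $A_{j+1}-A$ and $D_j-A^\dag$ have norm at most $\epsilon(|\omega|+\Lambda)$. The two $\rho$'s change by at most $\epsilon\Lambda^2$. Here $\epsilon$ is as small as we wish if first $\mu_0$ and then $U_0$ is small.

At the real point, $Q^{-2}(AA^\dag+\rho)$ is bounded above and below by positive constants for $\rho=\rho_j$ and $\rho=\rho_{j+1}$. For $\rho_J$ this holds because either $\cos^2(\beta\omega/2)\ge1/2$ or $|\omega|\ge\Lambda_J$. Moreover $\|Q^{-1}A\|\le1$ and $(|\omega|+\Lambda)\|Q^{-1}\|\le\sqrt2$. Each of the two inverses above is therefore of the form $Q^{-1}O(1)Q^{-1}$, and $Q^{-1}(\rho_jA_{j+1}-\rho_{j+1}A_j)=O(\Lambda^2)$. Throughout the strip we obtain
\begin{equation}
\|G_j'(\omega,\bm k)\|\le C/q,\qquad\|g_j(\omega,\bm k)\|\le C\Lambda^2/q^3 .
\label{point}
\end{equation}

By Eq.~\eqref{qint}, the normalized sum of $\|g_j\|$ is at most $C\Lambda^a$, which gives the determinant bound. Plancherel's theorem on the shifted contours gives
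\begin{equation*}
\|e^{2\mu_{j+1}|\mathsf x|}g_j\|_{L^2}\le C\Lambda^{(a-1)/2}
\end{equation*}
on $\mathbb R\times\mathbb Z^3$. Since $\|e^{-\mu|\mathsf x|}\|_{L^2}\le C\mu^{-2}$, the Cauchy-Schwarz inequality gives the first bound in Eq.~\eqref{gbound}. The torus kernel is the periodization of this kernel, antiperiodic in time, and its norm is no larger. This fixes $K$ independently of $K_1,\dots,K_4$.

\emph{Step 3: integration.} For small $U_0$, Eqs.~\eqref{I2} and \eqref{I3} give $\|\V_j\|_{h_j,\mu_j}\le C|U|\Lambda_j^{2a}$ with $C$ independent of the $K_i$. Let $h=1.01\,h_{j+1}$. Then
\begin{equation*}
h+3\delta_j\le1.1\cdot4^{-a/2}h_j<h_j .
\end{equation*}
The expansion parameter in Eq.~\eqref{tree} is at most $C|U|\Lambda_j^{-b-a+2a}=C|U|\Lambda_j^\zeta$. So the series converges, and the terms with $n\ge2$ sum to at most $CU^2\Lambda_{j+1}^{2a+\zeta}$ in the norm $\|\cdot\|_{h,\mu_{j+1}}$. The first-order contribution of $\V_j^{(\ge6)}$ is at most
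\begin{equation*}
1.1^6\,4^{-3a}K_2U^2\Lambda_j^{2a+\zeta}\le2\cdot4^{-b}K_2U^2\Lambda_{j+1}^{2a+\zeta}\le\tfrac14K_2U^2\Lambda_{j+1}^{2a+\zeta}.
\end{equation*}
Choosing $K_2$ large, we obtain
\begin{equation}
W=\V_j^{(4)}+\operatorname{tad}\V_j^{(4)}+E,\qquad\|E\|_{h,\mu_{j+1}}\le K_2U^2\Lambda_{j+1}^{2a+\zeta},
\label{W}
\end{equation}
where $\operatorname{tad}$ contracts two legs with $g_j$. In particular $\|E^{(2)}\|_{\mu_{j+1}}\le CK_2U^2\Lambda_j^{a+\zeta}$ and $\|E^{(4)}\|_{\mu_{j+1}}\le CK_2U^2\Lambda_j^\zeta$.

The pointwise bound $|g_j|\le\delta_j^2$ gives
\begin{equation}
\|\operatorname{tad}\,\mathcal U_i\|_{\mu_i}\le CK_3U^2\Lambda_j^a\Lambda_i^\zeta .
\label{tad}
\end{equation}
This term keeps the decay rate $\mu_i$ of the scale on which $\mathcal U_i$ was generated, which is the origin of the second derivative in Step 1. Altogether $\|w\|_{\mu_{j+1}}\le C|U|\Lambda_j^a$.

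\emph{Step 4: closing the induction.} Take $K_1\ge K$. Then $\|G_j'\|_{\mu_{j+1}}\le2K_1\Lambda_j^{-b}$. Both $wG_j'$ and $G_j'w$ have norm at most $CK_1|U|\Lambda_j^\zeta$, which is below $1/200$ for small $U_0$. Lemma~\ref{recursion} applies, and Eq.~\eqref{I1} follows from $1.01\cdot2\cdot4^{-b}<1$.

The dressing of the legs in Eq.~\eqref{rec} multiplies the norm of an $m$-leg kernel by at most $1.01^m$. Hence Eq.~\eqref{W} gives Eq.~\eqref{I2}. The new quartic increment consists of $E^{(4)}$ and the change caused by the dressing. Its norm is at most $C(K_1+K_2)U^2\Lambda_j^\zeta$, which fixes $K_3$.

Finally set
\begin{equation*}
\Pi_{j+1}=\operatorname{tad}V^{(4)},\qquad\Sigma_{j+1,i}=\operatorname{tad}\,\mathcal U_i\quad(i\le j),\qquad\Sigma_{j+1,j+1}=E^{(2)}+[(1-wG_j')^{-1}-1]w .
\end{equation*}
The last term has norm at most $C(K_1+K_2)U^2\Lambda_j^{a+\zeta}$. With Eq.~\eqref{tad} this gives Eq.~\eqref{I4} and fixes $K_4$.

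\emph{Initial step.} The covariance \eqref{first} is a block of the covariance of a quadratic Hamiltonian, so it has determinant bound $2$. It is analytic and $O(1/(1+|\omega|))$ in a fixed strip. The $L^2$ argument of Step 2 thus gives $\|g_{-1}\|_{\mu_0}\le C$. Equation~\eqref{tree} yields $W=UV^{(4)}+U\Pi_0+E$ with $\|E\|_{1.01h_0,\mu_0}\le CU^2$. Step 4 then gives the bounds for $j=0$ once the $K_i$ are large enough.
\end{proof}

\section{Interacting phases}\label{int}

Let $U\Sigma_{\rm HF}$ be the first-order Hartree-Fock selfenergy, evaluated in the noninteracting Gibbs state. Let $C^{2,\theta}$ denote the functions whose derivatives up to second order are bounded and whose second derivatives are H\"older continuous with exponent $\theta$.

\begin{theorem}\label{main}
Let a chiral Hubbard model satisfy (A). There are $U_0,C>0$ such that the following holds for real $|U|\le U_0$ and all $L\ge\beta\ge\beta_0$.
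\begin{enumerate}
\item[(a)] The exact selfenergy extends to all real $(\omega,\bm k)$, with
\begin{equation}
\|\Sigma-U\Sigma_{\rm HF}\|_{C^{2,\theta}}\le CU^2 .
\label{reg}
\end{equation}
The topological Hamiltonian $H_T=H_0+\Sigma(0,\cdot)$ belongs to $\C$. It is TRI if $\hat H$ is.
\item[(b)] With a Hermitian matrix $Z(\bm k)=1+O(U^2)$,
\begin{gather}
G(\omega,\bm k)^{-1}=-i\omega Z(\bm k)^{-1}+H_T(\bm k)+O(U^2\omega^2),\nonumber\\
\tfrac12\le\|G(\omega,\bm k)\|\sqrt{\omega^2+e_{H_T}(\bm k)^2}\le2 .
\label{G}
\end{gather}
\item[(c)] For every local fermion bilinear, including pairing operators, the connected imaginary-time susceptibility is bounded uniformly in frequency, wave vector, $\beta$ and $L$.
\item[(d)] As $\beta\to\infty$ with $L\ge\beta$, $\Sigma$ converges uniformly, and its limit satisfies (a) and (b).
\end{enumerate}
\end{theorem}

\begin{proof}
Model $J$ is the physical model, so $G=G_J$ and $\Sigma=\Sigma_J$. The symmetry statements follow from Eq.~\eqref{sym}, its analogue for time reversal, and the symmetry of the lift.

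In Eq.~\eqref{dec}, the second derivatives of $f_i$ at two points a distance $\Delta$ apart differ by at most $CU^2\min(\Lambda_i^\theta,\Delta\Lambda_i^{\theta-1})$. The sum over $i$ is at most $CU^2\Delta^\theta$. Hence $\sum_if_i$ is $O(U^2)$ in $C^{2,\theta}$, and the remaining part of $\Sigma$ is static.

Taylor expansion now gives the first line of Eq.~\eqref{G}, with $Z^{-1}=1+i\partial_\omega\Sigma(0,\cdot)$. This matrix is Hermitian by Eq.~\eqref{sym}. The smallest singular value of $-i\omega+H_T$ is $(\omega^2+e_{H_T}^2)^{1/2}$, and $\|\Sigma(\omega)-\Sigma(0)\|\le CU^2|\omega|$. This gives the second line and proves (b). Since $|\omega|\ge\pi/\beta$ and (A) applies to $H_T$, Eq.~\eqref{qint} yields
\begin{equation}
\frac1{\beta L^3}\sum_{\omega,\bm k}\|G(\omega,\bm k)\|^2\le C .
\label{L2}
\end{equation}

The static part $\sum_l\Pi_l$ is the Hartree-Fock expression evaluated with the covariance
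\begin{equation*}
\sum_{j=-1}^{J-1}g_j=G+\sum_{j=-1}^{J-1}G_j'w_jG_j' ,
\end{equation*}
where $w_j$ is the kernel $w$ of step $j$. By Eqs.~\eqref{point} and \eqref{qint}, the $j$th term of the last sum is pointwise $O(U\Lambda_j^a)$. With $G_{\rm free}$ the Green's function at $U=0$, the difference $G-G_{\rm free}=-G\Sigma G_{\rm free}$ is pointwise $O(U)$ by Eq.~\eqref{L2}. Therefore $\sum_l\Pi_l=\Sigma_{\rm HF}+O(U)$ as a kernel of fixed finite range. This proves (a).

By Eq.~\eqref{rep}, a susceptibility is a sum of bubbles $GG$ and of terms in which two bubbles are joined by $\V_J^{(4)}$. The Fourier transform of this vertex is bounded by $C|U|$, by Eq.~\eqref{I3}. The Cauchy-Schwarz inequality and Eq.~\eqref{L2} prove (c).

For (d), fix $j$ and let $\beta\to\infty$, so that eventually $j+1<J$. We show by induction that the lifted kernels of step $j$ converge in the unweighted norm. If $\Sigma_j$ and $\Sigma_{j-1}$ converge, then $g_j(\omega,\bm k)$ converges pointwise under the integrable bound \eqref{point}. So its kernel converges uniformly, and also in $L^1$ because of the exponential weight. For the initial step the covariance is the periodization of a fixed, exponentially decaying kernel.

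Each term of the series for $W$ is an integral of finitely many such kernels. The weights make configurations of large diameter uniformly negligible, and the series converges uniformly in $\beta$ and $L$. Thus $W$ converges, and so do the quantities in Eq.~\eqref{rec}. Finally, $\|\Sigma_J-\Sigma_j\|_0\le C|U|\Lambda_j^a$ uniformly, so $\Sigma$ converges. All bounds pass to the limit.
\end{proof}

Equation~\eqref{G} shows that the zero-temperature Green's function has no zeros and is singular exactly at $\omega=0$, $\det H_T(\bm k)=0$. Replacing $\Sigma(\omega)$ by $\Sigma(\varsigma\omega)$ with $0\le\varsigma\le1$ deforms it to $(-i\omega+H_T)^{-1}$ and creates no further poles or zeros. This is the premise of the topological Hamiltonian approach \cite{Wang}, which now holds in the gapless regime as well.

\begin{theorem}\label{phases}
Consider a compact family of chiral Hubbard models whose zeros are all regular or folds. In particular, this may be Eq.~\eqref{ham} on any compact subset of the window \eqref{window}. Then Theorem~\ref{main} holds for every $\theta\in(0,1/2)$, with one $U_0$ for the whole family. At zero temperature:
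\begin{enumerate}
\item[(a)] Apart from finitely many folds, the singular set of $G$ is empty or a $C^2$ curve. A small loop linking this curve has Berry phase $\pi$, per spin component in the spin-degenerate case.
\item[(b)] Every regular zero of $H_0$ persists for small $U$ and moves by $O(U)$. For Eq.~\eqref{ham}, a neighborhood of the surface $d(1-t)=0$ in the family is an NLSM for all $|U|\le U_0$.
\item[(c)] Wherever the gap of $H_0$ exceeds $C|U|$, $G$ is bounded. For TRI models $H_T$ then has the $\mathbb Z_2$ indices of $H_0$, which for Eq.~\eqref{ham} are given by Proposition~\ref{free}(iii).
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{free} and Lemma~\ref{volume} give (A) with uniform constants, and Theorem~\ref{main} gives $\|H_T-H_0\|_{C^2}\le C|U|$. Rank two of $dF$ and nondegeneracy of the restricted Hessian are open conditions in $C^2$. So all zeros of $H_T$ are regular or folds, and the folds are isolated.

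On a small loop around a regular zero, $\det M$ winds once. With $\mathcal M=M(M^\dag M)^{-1/2}$, the occupied states are $(\bm e_n,-\mathcal M\bm e_n)/\sqrt2$ for a constant orthonormal basis $\bm e_n$. Their Berry phase is $\frac i2\oint\tr\mathcal M^\dag d\mathcal M=\pi$ modulo $2\pi$. This proves (a).

Part (b) follows from the implicit function theorem, Proposition~\ref{free}(iv) and compactness, after reducing $U_0$ if necessary. For (c), the straight path from $H_0$ to $H_T$ is gapped and TRI.
\end{proof}

For Eq.~\eqref{ham} we can also locate the interacting nodal line. Time reversal makes $\Sigma_{\rm HF}$ the scalar potential $(n_x-1)/2$, where $n_x$ is the noninteracting density. The symmetry \eqref{S} gives $n_{x+3}=2-n_x$, and a twofold rotation about the $z$ axis gives $n_{-x}=n_x$. Up to $O(U^2)$ in $C^2$, the determinant of the chiral block of $H_T$ is therefore Eq.~\eqref{F} with
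\begin{equation}
p\to p+\tfrac U2(n_0-1),\qquad s\to s-\tfrac U2(n_1-1),\qquad d=p(1+s^2)+2s .
\end{equation}
A local selfenergy, the ansatz of DMFT, is thus exact at first order. By Eq.~\eqref{sym}, the nonlocal corrections neglected in Ref.~\cite{Irsigler} can deform a regular nodal line at weak coupling, but they cannot gap it or move it away from zero energy.

Theorem~\ref{phases} also covers the standard spin-degenerate nodal-ring model
\begin{equation*}
M=m-\cos k_x-\cos k_y-\cos k_z+i\sin k_z
\end{equation*}
with a Hubbard term on each orbital, for every real $m$. Its zeros are regular or folds because $\cos k_x+\cos k_y$ has only nondegenerate critical points. In this setting the theorem proves the weak-coupling stability predicted in Refs.~\cite{Sur,Roy}. There is no conflict with the instability reported in Ref.~\cite{Medeiros}. The determinant of that model vanishes to second order along the whole line, so its zeros are neither regular nor folds.

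\section{Conclusion}\label{con}

We have constructed the zero-temperature Green's function of weakly interacting chiral nodal-line semimetals in three dimensions, uniformly through the birth and reconnection of nodal lines. For the TRI Hofstadter-Hubbard model, the WTI, the STI and the NLSM between them are thereby phases of the exact topological Hamiltonian, and the protecting symmetry is Eq.~\eqref{S}.

The constant $U_0$ is small and we have not estimated it. The magnetic phases of Ref.~\cite{Irsigler} lie outside our range, and we have not determined the sign of the first-order shift of the phase boundaries. The $\mathbb Z_2$ indices obtained here are those of $H_T$. Since the construction uses the band structure only through the symmetry class and condition (A), the same criterion can be checked for other nodal-line lattices, including those proposed for cold atoms.

\begin{thebibliography}{99}
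\bibitem{Burkov} A. A. Burkov, M. D. Hook, and L. Balents, Phys. Rev. B \textbf{84}, 235126 (2011).
\bibitem{Abdulla} F. Abdulla, G. Murthy, and A. Das, \emph{Stable nodal line semimetals in the chiral classes in three dimensions}, arXiv:2401.02966.
\bibitem{Irsigler} B. Irsigler, J.-H. Zheng, F. Grusdt, and W. Hofstetter, \emph{$\mathbb Z_2$ characterization for three-dimensional multiband Hubbard models}, arXiv:1910.08030.
\bibitem{Goldman} N. Goldman \emph{et al.}, Phys. Rev. Lett. \textbf{105}, 255302 (2010).
\bibitem{Scheurer} M. S. Scheurer, S. Rachel, and P. P. Orth, Sci. Rep. \textbf{5}, 8386 (2015), arXiv:1406.7396.
\bibitem{Wang} Z. Wang and S.-C. Zhang, Phys. Rev. X \textbf{2}, 031008 (2012).
\bibitem{Sur} S. Sur and R. Nandkishore, New J. Phys. \textbf{18}, 115006 (2016).
\bibitem{Roy} B. Roy, Phys. Rev. B \textbf{96}, 041113 (2017).
\bibitem{Carlstrom} J. Carlstr\"om and E. J. Bergholtz, \emph{Symmetry enforced stability of interacting Weyl and Dirac semimetals}, arXiv:1712.06610.
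\bibitem{LineMC} \emph{Stability of line-node semimetals with strong Coulomb interactions and properties of the symmetry-broken state}, arXiv:2202.06753.
\bibitem{Medeiros} A. R. Medeiros-Silva, L. O. Lima, M. B. da Silva Neto, F. F. Assaad, and N. C. Costa, \emph{Mott transitions in Dirac nodal-line semimetals}, arXiv:2611.16033.
\bibitem{DRS} W. De Roeck and M. Salmhofer, Commun. Math. Phys. \textbf{365}, 773 (2019), arXiv:1712.00977.
\bibitem{GM} A. Giuliani and V. Mastropietro, Commun. Math. Phys. \textbf{293}, 301 (2010).
\bibitem{Mastropietro} V. Mastropietro, \emph{Weyl semimetallic phase in an interacting lattice system}, arXiv:1405.6844.
\bibitem{GMP} A. Giuliani, V. Mastropietro, and M. Porta, \emph{Anomaly non-renormalization in interacting Weyl semimetals}, arXiv:1907.00682.
\bibitem{Kashima} Y. Kashima, arXiv:1405.0655 and arXiv:1508.07543.
\bibitem{FKT} J. Feldman, H. Kn\"orrer, and E. Trubowitz, Commun. Math. Phys. \textbf{247}, 1 (2004).
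\bibitem{Wen} X. G. Wen and A. Zee, Nucl. Phys. B \textbf{316}, 641 (1989).
\bibitem{Liu} V. Liu, Y. Yang, J. D. Joannopoulos, and M. Solja\v{c}i\'c, \emph{Three-dimensional non-Abelian generalizations of the Hofstadter model: spin-orbit-coupled butterfly trios}, arXiv:2010.11308.
\bibitem{FuKane} L. Fu and C. L. Kane, Phys. Rev. B \textbf{76}, 045302 (2007).
\bibitem{BGM} G. Benfatto, A. Giuliani, and V. Mastropietro, Ann. Henri Poincar\'e \textbf{7}, 809 (2006).
\bibitem{Salmhofer} M. Salmhofer, \emph{Dynamical adjustment of propagators in renormalization group flows}, arXiv:cond-mat/0607289.
\bibitem{Jakobs} S. G. Jakobs, M. Pletyukhov, and H. Schoeller, Phys. Rev. B \textbf{81}, 195109 (2010).
\bibitem{Kinza} M. Kinza, J. Ortloff, J. Bauer, and C. Honerkamp, \emph{An alternative functional renormalization group approach to the single impurity Anderson model}, arXiv:1210.0763.
\bibitem{Pedra} W. de Siqueira Pedra and M. Salmhofer, Commun. Math. Phys. \textbf{282}, 797 (2008), arXiv:0707.2810.
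\bibitem{Lesniewski} A. Lesniewski, Commun. Math. Phys. \textbf{108}, 437 (1987).
\bibitem{SW} M. Salmhofer and C. Wieczerkowski, J. Stat. Phys. \textbf{99}, 557 (2000), arXiv:math-ph/9909002.
\end{thebibliography}

\end{document}
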